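# Convexity-Increasing Morphs in n/2 + O(√n) Steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleist, Klemz, Lubiw, Schlipf, Staals and Strash showed that a planar straight-line drawing of an internally 3-connected graph on $n$ vertices can be made strictly convex with $3.5n+2$ horizontal and vertical morphing steps, during which no convex internal angle becomes reflex. We reduce this number to $n/2+O(\sqrt n)$ and show that $\lfloor n/2\rfloor$ steps can be necessary, so the optimal leading constant is $1/2$. We also prove their conjecture that reflex external angles can be preserved as well. The morph for this second result has fewer than $n$ steps and is computed in polynomial time in the bit model.

## 1 Introduction

In this paper a *drawing* is a planar straight-line drawing of a plane graph, and a *morph* is a continuous family of drawings. A *step* is a morph in which all vertices move along parallel lines, each at its own constant speed. The step is *horizontal* or *vertical* if these lines are. A morph is *convexity-increasing* if an angle of an inner face that is at most $\pi$ at some moment is at most $\pi$ from then on. We ask how many steps such a morph needs in order to make every face strictly convex.

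**Related work.** For a polygon, the expansive motions of Connelly, Demaine and Rote [6] are convexity-increasing. Kleist et al. [12] treated all graphs that have a strictly convex drawing, namely the internally 3-connected ones. They use $3.5n+2$ horizontal and vertical steps in general, $1.5n+2$ for 3-connected graphs, and at most $n$ if the outer face is already convex. Their algorithm runs on a real RAM. They derive an $\Omega(n)$ lower bound from a spiral of Alamdari et al. [2]. They also conjecture that reflex angles of the outer face can be kept reflex, and they ask for morphs of polynomial bit complexity.

Klemz [13] later gave a linear-time algorithm for convex redrawing with fixed $y$-coordinates. Erickson and Lin [7] found a simpler convexifying morph, which need not be convexity-increasing. We know of no earlier improvement of the step bounds in [12].

**Our contribution.** Our main result determines the worst-case number of steps up to a lower-order term.

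**Theorem 1.** *Every drawing of an internally 3-connected graph on $n$ vertices has a convexity-increasing morph to a strictly convex drawing with at most $n/2+10\sqrt n+8$ steps, each horizontal or vertical.*

Call an angle *bad* if it is internal and larger than $\pi$, or external and smaller than $\pi$. Let $\beta$ be the number of vertices with a bad angle. Corners of the convex hull have none, so $\beta\le n-3$. The next theorem proves the conjecture of [12] and answers the question on bit complexity for convexifying morphs.

**Theorem 2.** *Every drawing of an internally 3-connected graph has a convexity-increasing morph to a strictly convex drawing during which every reflex external angle stays reflex. The morph has at most $\beta+2\le n-1$ horizontal and vertical steps, and at most $\beta+1$ if no angle of the input equals $\pi$. For rational input it is computed in polynomial time in the bit model.*

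**Theorem 3.** *For every $n\ge4$ there is a simple $n$-gon, with $\beta=\lfloor n/2\rfloor-1$ and no angle equal to $\pi$, that cannot be made strictly convex with fewer than $\beta$ steps. If all steps are horizontal or vertical, then $\beta+1=\lfloor n/2\rfloor$ steps are needed.*

Thus the constant $1/2$ in Theorem 1 and the bound $\beta+1$ in Theorem 2 are both optimal. The morph of Theorem 1 does not protect external angles, and we claim no running time for it.

Our basic tool is Tutte's method [14] with asymmetric weights, which Floater and Gotsman [8] used for morphing. Forcing reflex angles with directed edges is due to Haas et al. [9], and Aerts and Felsner [1] force straight angles in a similar way. The observation that a local change of weights moves all vertices in parallel comes from [5, 7].

**Organization.** Section 2 collects the tools. Section 3 proves Theorem 2 and then Theorem 1. Section 4 proves the version of Tutte's theorem that we use, and Section 5 proves Theorem 3. Open problems are listed in Section 6.

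## 2 Preliminaries

### 2.1 Angles and Convex Drawings

An angle is *straight* if it equals $\pi$, and *good* if it is neither straight nor bad. A drawing is strictly convex if all its angles are good. The *height* of a vertex is its $y$-coordinate. A directed path is *upward* if heights strictly increase along it.

A 2-connected plane graph is *internally 3-connected* if adding a vertex adjacent to all outer vertices makes it 3-connected. Such a graph has a strictly convex drawing, and its inner vertices have degree at least 3.

**Lemma 4** ([10, 3]; see [12, Section 2]). *Suppose that every face in a drawing of an internally 3-connected graph is bounded by two upward paths. Then one convexity-increasing horizontal step makes the drawing strictly convex.*

### 2.2 Unidirectional Morphs

When vertices move in parallel at constant speeds, the determinant of any two difference vectors is an affine function of time. We use the following standard facts; see [2, 12].

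- **(U1)** During a step, an angle is straight either always or at most once. Monotonicity of angles can therefore be checked on the drawings between the steps, which we call *keyframes*.
- **(U2)** Two consecutive steps in the same direction can be replaced by one.
- **(U3)** A placement of a triangulated disk is planar if all triangles are positively oriented and the boundary runs once around a convex polygon. Hence two drawings of a triangulation with a triangular outer face are joined by a step whenever all displacements are parallel.
- **(U4)** Let two drawings of a triangulated disk agree at every vertex on a nonzero linear form $h$. A path $u,v,w$ is *$h$-monotone at $v$* if $h(v)$ lies strictly between $h(u)$ and $h(w)$. If $v$ is an inner vertex at which the path is not $h$-monotone, then the path turns the same way at $v$ in both drawings.

For (U4), note that all triangles stay positive under linear interpolation, so the two edges never overlap. They can be opposite only if $h$ is constant on both, and then they are opposite throughout.

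**Lemma 5.** *A morph with $k$ steps can be replaced by one with the same start and at most $k+1$ horizontal and vertical steps. Its keyframes are orientation-preserving linear images of the original keyframes.*

*Proof.* By (U2) we may assume that consecutive steps have different directions. Let $\Gamma_0,\dots,\Gamma_k$ be the keyframes, and let $h_i$ be a nonzero linear form preserved by step $i$. Choose $h_0\in\{x,y\}$ independent of $h_1$, and $h_{k+1}$ independent of $h_k$.

Let $A_0$ be the linear map that keeps the coordinate $h_0$ and replaces the other coordinate by $\pm h_1$. Obtain $A_i$ from $A_{i-1}$ by replacing $\pm h_{i-1}$ with $\pm h_{i+1}$. Choose the signs so that all determinants are positive.

The morph from $\Gamma_0$ to $A_0\Gamma_0$ is an axis-parallel step. The morphs from $A_{i-1}\Gamma_{i-1}$ to $A_{i-1}\Gamma_i$ and from there to $A_i\Gamma_i$ are steps that preserve the same coordinate. They merge by (U2). ∎

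**Lemma 6.** *Let each vertex of a set $U$ form a straight angle with two chosen neighbors, and let $d$ be a direction parallel to none of these edges. An arbitrarily small displacement of $U$ in direction $d$ bends each of these angles to a prescribed side.*

*Proof.* Say $d$ is horizontal. For $u\in U$ write $y(u)=\lambda_u y(u^-)+(1-\lambda_u)y(u^+)$, where $u^-$ and $u^+$ are the lower and upper chosen neighbors. Consider the system
$$\xi(u)-\lambda_u\xi(u^-)-(1-\lambda_u)\xi(u^+)=\pm1\qquad(u\in U),$$
with the prescribed signs and with $\xi=0$ outside $U$. Following lower neighbors eventually leaves $U$, so the system is nonsingular by the maximum principle. Add a small multiple of $\xi$ to the $x$-coordinates. ∎

### 2.3 Equilibrium Drawings

Let $T$ be a triangulated disk. At least three of its boundary vertices are *roots*, placed in their cyclic order at the corners of a strictly convex polygon. Every other vertex $u$ selects some neighbors as *out-neighbors*, with positive weights $\lambda_{uw}$ of sum 1. A boundary vertex must select exactly its two boundary neighbors. An *equilibrium* is a placement with $p_u=\sum_w\lambda_{uw}p_w$ for all non-roots $u$.

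We allow one root to be the point $\infty_R$ or $\infty_L$ at infinity on the positive or negative $x$-axis. Edges to this root are horizontal rays. If $u$ uses its ray, a term $\gamma_u(\pm1,0)$ with $\gamma_u>0$ is added to the right-hand side, and the finite weights still sum to 1. In this case we require that every finite vertex has a directed path to a finite root.

**Lemma 7.** *Suppose that from the three vertices of every triangle there are three disjoint directed paths to roots. Then the equilibrium is unique and is a drawing of $T$.*

In such a drawing, an inner vertex with at least three out-edges has all angles between consecutive out-edges smaller than $\pi$. If a vertex has exactly two out-edges, they form a straight angle.

A *mesh* of a drawn graph $H$ is a triangulation of its inner faces, using new *Steiner* vertices, with three properties:

- every new edge has a Steiner endpoint;
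- every angle of an inner face contains at least three new edges;
- the Steiner vertices of each face induce a 3-connected graph.

To obtain one, run two nested cycles close to the boundary of each face, with three vertices per angle. Join them into a prism, join each original vertex to its three nearby vertices, and triangulate the rest. Disjoint polygonal arcs through a face can be included in the mesh.

We specify out-neighbors by a *support*. Each non-root of $H$ *uses* some of its edges and *opens* some of its angles. Its out-edges are the used edges and the new edges in the open angles. Steiner vertices use all their edges. We write $u\to w$ if $u$ uses the edge $uw$, or if $w$ lies on a face in which $u$ has an open angle.

**Lemma 8.** *The triangles of a mesh satisfy the hypothesis of Lemma 7 if the following two conditions hold.*

- **(S1)** *Every vertex of $H$ has a $\to$-path to a root that avoids any one other vertex.*
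- **(S2)** *For every inner face $f$ and every set $X$ of at most two vertices, some $\to$-path from a vertex of $f$ to a root avoids $X$.*

Lemmas 7 and 8 are proved in Section 4.

## 3 Computing Convexity-Increasing Morphs

Throughout this section, $G$ is the given internally 3-connected graph.

### 3.1 A Simple Method: One Vertex per Step

Enclose the drawing in a triangle whose corners are the roots. Mesh the inner faces and also the region between $G$ and the triangle, counting the roots among the Steiner vertices of that region. Thus $u\to w$ holds for every root $w$ if the external angle of $u$ is open.

A *pattern* marks at most one angle at each vertex. A drawing without straight angles *realizes* the pattern that marks its reflex angles. A pattern defines a support: an unmarked vertex uses all its edges, and a marked vertex opens its marked angle and uses only the two edges that bound it. The pattern is *admissible* if every vertex has a $\to$-path to a root that avoids any two other vertices.

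**Lemma 9.** *A pattern that is realized by some drawing is admissible. Every equilibrium for an admissible pattern is a drawing that realizes it.*

*Proof.* Suppose that a set $X$ of at most two vertices separates $u$ from the roots, and let $A$ be the set reachable from $u$ while avoiding $X$. No vertex of $A$ has a marked external angle. In a realizing drawing, each vertex of $A$ therefore lies in the interior of the convex hull of its $\to$-successors. So the convex hull of $A\cup X$ has at least three corners and none of them is in $A$. This is impossible.

For an admissible pattern, Lemmas 7 and 8 apply, and every vertex of $G$ has at least three out-edges. The angles between consecutive out-edges are smaller than $\pi$, so the pattern is realized. ∎

*Proof of Theorem 2.* If there are straight angles, one small step makes them good by Lemma 6. Now fix a mesh. Every non-root lies in the interior of the convex hull of its out-neighbors for the current pattern, so we can choose weights for which the current drawing is the equilibrium.

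The *goal pattern* marks exactly the external angles. It is admissible, since $G$ has a strictly convex drawing. The current pattern differs from it at $\beta$ vertices. We claim that one of them can always be switched to its goal state so that the pattern stays admissible.

If one of these vertices is an outer vertex, switch it. Any path that reaches it can then go directly to a root, so admissibility is preserved.

Otherwise, interpolate linearly from the current weights to weights for the goal pattern. At all positive times the out-edges include those of the goal pattern, so all equilibria are drawings. Vertices in their goal state stay in it. Stop at the first moment at which some marked internal angles are straight. By Lemma 6 we can bend one of them to be good and the others to be reflex again. The resulting drawing realizes a pattern in which exactly one vertex is switched. Lemma 9 now gives the claim.

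Switch such a vertex $u$ and give it uniform weights, keeping all other weights. Only the equation of $u$ changes. Hence every displacement from the old equilibrium to the new one is a multiple of the residual vector of that equation. By (U3) the two drawings are joined by a step. By Lemma 9 and (U1), the bad angles of $u$ become good and all other angles keep their type. After $\beta$ such steps the drawing is strictly convex, and Lemma 5 adds one step.

For rational input, the initial perturbation, the mesh and the initial weights can be computed with polynomially many bits. Admissibility is tested by computing disjoint paths. Every keyframe solves a linear system whose coefficients are initial or uniform weights, so bit lengths do not accumulate. Lemma 5 multiplies each keyframe by a matrix formed from just two step directions. ∎

### 3.2 Contours and Layers

**Overview.** For Theorem 1 we make all contours of a canonical ordering upward and then apply Lemma 4. We first treat about $\sqrt n$ evenly spaced contours. Each costs one step per two new vertices, because a path that leaves a line and returns to it has no more reflex local extrema than convex ones. These contours cut the graph into layers. We draw the layers at very different horizontal scales, which lets all of them advance in the same steps.

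**The frame.** After one vertical shear, all heights are distinct. Let $v$ be the topmost of the leftmost vertices, and let $vv'$ be its edge of largest slope. Add a vertex $r$ slightly above $v$. Enclose everything in a triangle $stz$ whose left side $st$ is vertical, with $s$ at the bottom and $z$ at an intermediate height. Add the edges $sv$, $v'r$ and $rt$, and call the result $\hat G$.

The inner faces of $\hat G$ are those of $G$, the face $svv'rt$, and a face $O$ that contains $z$ and all outer vertices of $G$. From now on, *internal angle* means an angle of an inner face of $G$.

Apply Kant's canonical ordering [11], with base edge $vv'$ and last vertex $z$, to the 3-connected graph obtained by joining $z$ to all outer vertices of $G$. In terms of $\hat G$, it gives a partition
$$V_0=\{s,t\},\quad V_1=\{v,v',r\},\quad V_2,\dots,V_m,\quad V_{m+1}=\{z\}$$
and $s$–$t$ paths $C_0=(s,t),\ C_1,\dots,C_{m+1}=(s,z,t)$, called *contours*, with the following properties. A vertex is *later* than another if its class has a larger index.

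- **(K1)** The graph $G_i$ induced by $V_0\cup\dots\cup V_i$ is bounded by $st$ and $C_i$. The contour $C_i$ arises from $C_{i-1}$ by replacing a subpath with a path that has the same ends and inner vertex set $V_i$. This path is the *ear* of $V_i$.
- **(K2)** If $i\ge1$ and $|V_i|>1$, the vertices of $V_i$ have degree 2 in $G_i$.
- **(K3)** For $1\le i\le m$, every vertex of $V_i$ has a later neighbor or lies on $O$.

An inner vertex of $C_i$ is *bare* on $C_i$ if the angle to the right of $C_i$ at that vertex is a single internal angle. We call this its *bare angle*. A bare vertex is not on $O$, so it has degree at least 3. Moreover:

- **(K4)** A bare vertex $u$ of $C_i$ has a later neighbor along $C_i$.

Indeed, $u$ has a later neighbor, and all its neighbors lie in $G_i$. Let $V_j$ be the last class that contains one. Since $u$ remains on the contour, it is an end of the ear of $V_j$. No further ear up to $V_i$ ends at $u$, so this ear edge is still on $C_i$.

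**Layers.** We maintain a set $I\supseteq\{0,m+1\}$ such that $C_i$ is upward for all $i\in I$. For consecutive $a<b$ in $I$, the *layer* $[a,b]$ is the part of $\hat G$ between its *base* $C_a$ and its *front* $C_b$. Apart from subpaths shared by base and front, it consists of disks that we call *lenses*. Each lens is bounded by a subpath of the base and a subpath of the front, which meet in two *tips*.

Fix a mesh of the current drawing. A *layer drawing* is a drawing of a meshed layer in which

- the base lies on the line $x=0$ and all other vertices have $x>0$;
- base and front are upward;
- the bare angles at front vertices off the base are good.

**Lemma 10.** *Suppose the $N$ layers have layer drawings that agree on heights. Scale the $x$-coordinates in the $j$-th layer by $\varepsilon^{N-j}$, and take each vertex other than $s,t$ from the layer in which it is off the base. For small $\varepsilon>0$ this gives a drawing of the mesh. An internal angle that is good or bad in its layer keeps this type, and an internal angle between two base edges of its layer is good.*

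*Proof.* After rescaling $x$, the vertices of a layer converge to its layer drawing as $\varepsilon\to0$. So every nonzero orientation within a layer is preserved, and (U3) gives planarity.

Consider an internal angle at $u$ between two base edges. Take the first layer whose front contains both edges. At least one of the three vertices is off the base of that layer. If $u$ is off the base, the angle is good there by definition. Otherwise $x(u)=0$, and the lower and upper neighbors have $x\ge0$, not both zero. The angle is again good. ∎

### 3.3 Redrawing a Layer

We redraw a meshed domain while preserving a linear form $h$. An angle is *wide* if it locally contains an open half-plane bounded by the level line of $h$ through its vertex. An *ordinary* vertex uses all its edges in the layer. It opens its wide angles and its angles in faces that are not faces of $G$. There are two kinds of domain.

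- **(A)** A lens. The roots are the tips and the non-bare front vertices. The other boundary vertices use their two boundary edges. The inner vertices are ordinary.
- **(B)** A whole layer, with all front vertices joined to $\infty_R$. The roots are $s$, $t$ and $\infty_R$. The other base vertices use their two base edges. All remaining vertices are ordinary, and the non-bare front vertices among them also use their rays.

In a domain of type (A) we allow two modifications for a *target* contour $C_c$ with $a<c<b$.

- **(M1)** An ordinary vertex at which $C_c$ is $h$-monotone gives up all out-edges strictly to the left of $C_c$.
- **(M2)** All base vertices are joined to an additional root $\infty_L$. A non-tip base vertex incident to an edge of $C_c$ that leaves the base is a *junction*. A junction uses exactly its two edges of $C_c$ and its ray.

**Lemma 11.** *All these supports satisfy the hypothesis of Lemma 7.*

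*Proof.* By the definitions, (K3) and (K4), two properties hold.

- **(P1)** Every non-root of $\hat G$ in the domain uses its two edges on some contour.
- **(P2)** Every such non-root off the base has a later $\to$-successor, where $\infty_R$ counts as latest.

Build a linear order on $V(\hat G)$ by starting with $s\prec t$ and inserting each $V_i$, in ear order, anywhere between the ends of its ear. Every contour increases in every order built this way.

By (P1), each vertex has a decreasing and an increasing directed path to finite roots. This proves (S1). It also settles the triangles $q,q^+,\infty$ at an infinite root, where $q\prec q^+$: descend from $q$ and ascend from $q^+$.

For (S2), ignore $\infty_L$ and suppose that a set $X$ with $|X|\le2$ separates a face $f$ from the roots. Let $A$ be the set reachable from $f$ while avoiding $X$, and choose $X$ so that $A$ is minimal. Let $B$ consist of $A$, its successors and the vertices of $f$. Then $B\subseteq A\cup X$, and $A$ contains no root. By (P1), in *every* order as above the smallest and the largest finite vertex of $B$ lie outside $A$. These two vertices therefore form $X$. In particular $\infty_R\notin B$.

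Let $w\in V_i$ be a latest vertex of $B$. It is off the base, because $f$ has a vertex off the base. So $w\in X$ by (P2).

The vertex $w$ has two neighbors in $B$. This is clear if it lies on $f$ or on a face opened by a vertex of $A$. Otherwise, if only one vertex of $A$ used an edge to $w$, replacing $w$ by that vertex in $X$ would shrink $A$.

Both neighbors lie in $G_i$. If $|V_i|>1$, they are the two neighbors of $w$ on its ear by (K2). If $|V_i|=1$, they lie on the subpath that the ear replaces, and we may insert $w$ between them. In both cases there is an order in which $w$ is neither smallest nor largest in $B$. This contradicts $w\in X$. ∎

To *redraw* a domain, we place its roots in strictly convex position with unchanged values of $h$, choose positive weights that reproduce all values of $h$, and take the equilibrium.

Such weights exist in all our applications. Opening wide angles gives each ordinary inner vertex out-neighbors on both sides of its level line. A vertex affected by (M1) keeps such neighbors on $C_c$. For $h=y$, base and front are upward. For $h=x$, a vertex that uses a ray needs only one out-neighbor on the opposite side, which it has. A bare front vertex in (B) has a neighbor to its right because its bare angle is good. Finally, for $h=x$ the weights of a vertex that uses two vertical base edges are arbitrary.

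By Lemma 7, the remark after it, and (U4), redrawing has the following effect on the internal angles of the domain, including the bare angles at front vertices off the base.

- **(R)** Angles between two base edges become straight, and so do the bare angles of vertices with only two out-edges. Every other angle that is not wide becomes good. Wide bad angles stay bad.

The next two lemmas assume that all heights are distinct. Both end with a vertical step, which we perturb to restore this property.

### 3.4 Making a Contour Upward

A *detour* of a target $C_c$ in the layer $[a,b]$ is a subpath of $C_c$ with at least two edges that meets $C_a$ exactly in its ends.

**Lemma 12.** *Choose at most one target in each layer.*

1. *Two convexity-increasing steps lead to a drawing in which the contours of $I$ are still upward, and the first and last edge of every detour are upward.*
2. *Suppose the last layer has a target with $\nu$ vertices off the base. With at most $\nu/2$ additional steps, this entire target can be made upward as well.*

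*Proof.* We compute new heights $y'$, treating the layers from last to first and starting with $y'=y$ on $s,z,t$. When we reach $[a,b]$, the following invariant holds. The heights $y'$ are defined and increasing on $C_b$, and each bare vertex of $C_b$ divides the height difference of its two contour neighbors in the same ratio for $y$ and $y'$. We treat each lens of the layer as a domain of type (A).

**The horizontal step.** Let $q_0,\dots,q_k$ be the roots from bottom to top. The latest vertex on the front of the lens is not bare by (K4), so $k\ge2$. Put $x(q_0)=x(q_k)=0$. Choose the increments $x(q_{i+1})-x(q_i)$ for $i<k-1$ positive and decreasing so fast that the slopes $\Delta x/\Delta y$ and $\Delta x/\Delta y'$ both strictly decrease. Then the roots are in strictly convex position for both height functions. Redraw with $h=y$.

**The additional steps.** These occur only in part 2, and only in the last layer, which is a single lens with roots $s,z,t$. In this case we apply (M1) in every redrawing of that lens, including the one above.

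Call an inner vertex of a detour *concave* if the angle to the left of $C_c$ exceeds $\pi$. By (M1), after the horizontal step every concave vertex is a local extremum of height on its detour. A detour and its base segment bound a simple polygon. This polygon has exactly two more convex local extrema than reflex ones. The base segment contributes at most two extrema, and these are convex. So at most half of the inner vertices of the detour are concave.

While a concave vertex remains, choose a form $h$ such that $C_c$ is $h$-monotone at that vertex and no edge is level. Redraw with the roots fixed, which also leaves the base fixed. The chosen vertex ceases to be concave. By (M1) and (U4), no vertex becomes concave. After at most $\nu/2$ steps none is left.

We may also assume that no straight stretch of bare vertices on a detour is vertical. Each maximal such stretch has an end off the base. We can move these ends slightly in the direction of the preceding step, which is not vertical, and keep the stretches straight.

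**The vertical step.** Move the roots to their heights $y'$ and redraw with $h=x$, applying (M2). Base vertices that are not junctions keep the ratios given by $y$. By the invariant, bare front vertices arrive at their heights $y'$. The heights obtained on the base define $y'$ there.

The invariant now holds for $C_a$. Indeed, the base is upward by Lemma 7, and a bare vertex of $C_a$ either is bare on $C_b$ with the same neighbors, or is a base vertex of a lens that has just kept its ratio.

The new height of a junction is a proper convex combination of the heights of its two neighbors on $C_c$. The three heights are not all equal, since the two edges lie in $x\ge0$ and do not overlap. So one neighbor is lower and the other is higher, and the rotation at the junction shows that the predecessor is the lower one. The tips are the unique lowest and highest points of the lens. Hence every detour begins and ends with an upward edge.

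In part 2, (M1) and (U4) show that there is still no concave vertex. Each detour bounds a convex polygon together with its vertical base segment. Its edge directions turn monotonically from one upward direction to another, so the whole detour is upward.

**Assembling the steps.** The bare angles that are straight by (R) must still be made good. None of them is parallel to the step that leads to its keyframe, so we can apply Lemma 6 in the direction of that step. We add the same displacement to all later keyframes, so that the displacements within each step remain parallel. We go backwards through the keyframes, and within a keyframe from the last layer to the first. Each displacement is chosen so much smaller than those before it that all strict inequalities obtained so far survive.

We now have layer drawings at every keyframe. Glue them by Lemma 10 with one common $\varepsilon$. By (U3), consecutive drawings are joined by steps, starting from the current drawing. An angle that is at most $\pi$ in one glued keyframe either lies between two base edges or is not wide in the next redrawing of its layer. It is therefore good in the next keyframe, by (R) and Lemma 10. By (U1) the morph is convexity-increasing. ∎

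### 3.5 Making Progress in All Layers at Once

**Lemma 13.** *Let $1,m\in I$. Call a layer $[a,b]$ with $b>a+1$* active *if the ear of $V_{a+1}$ is not upward but its first and last edge are. Two convexity-increasing steps keep the contours of $I$ upward and, in every active layer, make a bad internal angle at a vertex of $V_{a+1}$ good.*

*Proof.* Consider an active layer, and let its ear run from $p$ to $p'$. The ear has more than one inner vertex. By (K2) it bounds a single face $f$ of $G$ together with a subpath of the base.

**Finding a visible chain.** For each height between $y(p)$ and $y(p')$, shoot a horizontal ray from the base into $f$. Near $p$ and $p'$ it hits the first and the last edge of the ear. Wherever the hit point jumps, the nearer of its two limits is a local extremum of the ear with a reflex angle in $f$.

Take the interval of continuity just below the first jump whose lower limit is the nearer one, or the last interval if there is no such jump. On this interval the hit points trace a $y$-monotone subpath $Q$ of the ear. Its lower end $q$ is $p$ or a reflex local minimum. Its upper end $q'$ is $p'$ or a reflex local maximum. Since the ear is not upward, $Q$ is not the whole ear. By symmetry assume $q'\ne p'$.

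Within the region swept by the rays, draw upward polygonal arcs from $q'$ to $p'$ and, if $q\ne p$, from $p$ to $q$. Choose the mesh so that it contains these arcs. Together with $Q$ they form an upward path $M$ from $p$ to $p'$. Let $u$ be the predecessor of $q'$ on $Q$.

All edges of $\hat G$ at $q'$ go down, so $q'$ lies neither on $C_b$ nor on $O$. By (K3) it has a later neighbor $w$.

**The horizontal step.** Redraw every layer as a domain of type (B) with $h=y$, and let $x_0$ denote the resulting $x$-coordinates. In an active layer we modify $x_0$ as follows.

To *flatten* an inner vertex of $M$ means to put all its weight on its two neighbors on $M$, in the ratio that reproduces its height, and to drop its ray. These neighbors are out-neighbors, because the angles of $f$ at $q'$ and at $q\ne p$ are wide. Let $x_1$ be the solution with all inner vertices of $M$ flattened. Let $x_2$ be the solution with only those strictly between $p$ and $q'$ flattened. Every non-root still has a lower out-neighbor, so both systems are nonsingular. Thus $x_1$ and $x_2$ are limits of solutions with positive weights.

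By (P2), a directed path leads from $w$ through ever later vertices to $\infty_R$, and this path avoids $M$. Since $x_1$ vanishes on $M$, we get
$$x_1(u)=x_1(q')=0<x_1(w).$$
In the second system $q'$ still uses its edge to $w$, so $x_2(q')>0$. The part of $M$ from $p$ to $q'$ is straight, which gives $x_2(u)<x_2(q')$. For small $\delta>0$, the coordinates $x=x_1+\delta x_2+\delta^2x_0$ therefore satisfy
$$x(u)<x(q')<x(w).$$

For fixed heights, positivity of the triangles, positivity of $x$ off the base, and goodness of the angles that are good for $x_0$ are strict homogeneous linear inequalities in $x$. The vector $x_0$ satisfies them, and $x_1$ and $x_2$ satisfy them weakly. So $x$ gives a layer drawing with these angles good.

**The vertical step.** Redraw the layers as domains of type (B) with $h=x$, from first to last. In each layer, choose the weights on the base to reproduce the heights just obtained on the front of the previous layer. Each front remains upward, because the triangles at $\infty_R$ are positive. Bare front vertices off the base use at least three edges, so their bare angles are good in both redrawings.

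The vertex $q'$ has a neighbor on either side in $x$, so it has no wide angle. Its angle in $f$ becomes good by (R). Gluing by Lemma 10 gives two steps, which are convexity-increasing by (R) and (U1). ∎

### 3.6 The Complete Morph

*Proof of Theorem 1.* Choose indices $1=i_1<\dots<i_k=m$ greedily. Let $i_{j+1}$ be the first index for which $V_{i_j+1}\cup\dots\cup V_{i_{j+1}}$ has more than $\sqrt n$ vertices, or $m$ if there is none. Then $k\le\sqrt n+2$. The classes strictly between two consecutive chosen indices form a *gap*, which has at most $\sqrt n$ vertices.

**Phase 1: The chosen contours.** Start with $I=\{0,m+1\}$. For $j=1,\dots,k$, apply Lemma 12(2) with target $C_{i_j}$ and add $i_j$ to $I$. Each vertex of $V(G)\cup\{r\}$ is counted in at most one application. This phase takes at most $(n+1)/2+2k$ steps.

**Phase 2: The gaps.** Repeat the following round of four steps. Apply Lemma 12(1) with target $C_{a+1}$ in every layer $[a,b]$ with $b>a+1$. Add $a+1$ to $I$ wherever this contour is now upward. The remaining layers with a target are active, and we apply Lemma 13.

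In each round, every unfinished gap either gains an index in $I$ or loses a bad internal angle at one of its vertices. A vertex has at most one such angle, and none is ever created. So all gaps are finished after at most $2\sqrt n$ rounds, that is, after at most $8\sqrt n$ steps.

**Phase 3: The final step.** All contours are now upward. Every vertex of $G$ other than $v$ and $v'$ has a lower and a higher neighbor in $G$. The outer face of $G$ is bounded by the edge $vv'$ and an upward subpath of $C_m$. Hence every face of $G$ is bounded by two upward paths. Discard the frame and apply Lemma 4.

Counting also the initial shear and the extra step of Lemma 5, the total is at most
$$\frac{n+1}2+2(\sqrt n+2)+8\sqrt n+3\ \le\ \frac n2+10\sqrt n+8.\qquad∎$$

## 4 Tutte's Method with Directed Edges

*Proof of Lemma 7.* First let all roots be finite. Every vertex reaches a root, so the system has a nonzero determinant $\Delta$. Fix a counterclockwise triangle $abc$ of $T$, and write $[\cdot,\cdot,\cdot]$ for the orientation determinant.

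Consider a function $\varphi$ on the vertices. Its unknowns are its values at the non-roots and the three coefficients of an affine function that gives its values at the roots. Form the square matrix whose rows are the linear forms $\sum_w\lambda_{uw}(\varphi(u)-\varphi(w))$ for all non-roots $u$, followed by $\varphi(a),\varphi(b),\varphi(c)$. Eliminating the non-roots shows that its determinant is $\Delta\,[p_a,p_b,p_c]$.

Expand this determinant, and also $\Delta$, by linearity in the rows, as in the all-minors matrix-tree theorem [4]. Each term chooses one out-edge for every non-root. If the chosen edges contain a cycle, the corresponding rows sum to zero. Otherwise they form a forest $F$ directed towards the roots. Let $\lambda(F)$ be the product of its weights and $F(u)$ the root reached from $u$. Then
$$\Delta=\sum_F\lambda(F),\qquad \Delta\,[p_a,p_b,p_c]=\sum_F\lambda(F)\,[p_{F(a)},p_{F(b)},p_{F(c)}].$$

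A term vanishes unless the three roots are distinct. If they are distinct, the three paths are disjoint. By planarity the roots then appear counterclockwise, so the term is positive. The three paths in the hypothesis extend to such a forest. Hence every triangle is positive. The boundary vertices lie in order on the sides of the root polygon, and (U3) applies.

Now let one root be infinite. Represent it by the vector $(\pm1,0,0)$, and each finite point by $P_u=(x_u,y_u,1)$. The system is nonsingular because every finite vertex reaches a finite root, and each $P_u$ is a nonnegative combination of the root vectors. Choose a linear form $\ell$ that is positive on all root vectors. The points $P_u/\ell(P_u)$ form an equilibrium in the plane $\ell=1$, with finite roots and positive weights on the same out-edges. The first case applies to it, and the rescaling preserves all orientations. ∎

*Proof of Lemma 8.* Let $\tau$ be a triangle and $X$ a set of at most two mesh vertices. By Menger's theorem it suffices to find a directed path from $\tau$ to a root that avoids $X$.

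By the properties of a mesh, a Steiner vertex outside $X$ reaches all vertices of its face outside $X$ without meeting $X$. Likewise, every relation $u\to w$ with $u,w\notin X$ is realized by a directed path that avoids $X$. If $\tau$ has a Steiner vertex outside $X$, we apply (S2). Otherwise $X$ contains a Steiner vertex, since every triangle has one. Then $X$ contains at most one vertex of $H$, and we apply (S1) to a vertex of $\tau$ outside $X$. ∎

## 5 Lower Bound on the Number of Morphing Steps

As in [2, 12] we use a spiral, but ours turns by almost $\pi$ at every vertex.

*Proof of Theorem 3.* Let $\beta=\lfloor n/2\rfloor-1$. Fix $\eta$ with $0<\beta\eta<\pi/4$, and fix $\rho>2/\sin\eta$. In the complex plane put
$$z_k=\zeta\,\bigl(\rho\, e^{-i(\pi-\eta)}\bigr)^k\qquad(k=0,\dots,\beta+1),$$
and let $e_k$ be the edge from $z_k$ to $z_{k+1}$. Choose $\zeta$ so that $e_0$ has direction $\pi/4$.

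The edge $e_k$ lies at distance between $\frac12|z_k|\sin\eta$ and $|z_{k+1}|$ from the origin. So nonconsecutive edges are disjoint. The path turns right by $\pi-\eta$ at each inner vertex.

For $1\le k\le\beta$, place $z_k'$ close to $z_k$ on the bisector of its reflex angle. Then $z_0,\dots,z_{\beta+1},z'_\beta,\dots,z'_1$ is a simple counterclockwise polygon whose reflex vertices are exactly $z_1,\dots,z_\beta$. If $n$ is odd, add one convex vertex to the second chain.

During a morph, follow the directions $\alpha_0$ and $\alpha_\beta$ of $e_0$ and $e_\beta$ continuously, starting from
$$\alpha_0=\pi/4,\qquad \alpha_\beta=\pi/4-\beta\pi+\beta\eta.$$
The difference $\theta=\alpha_\beta-\alpha_0$ is the total signed turn at $z_1,\dots,z_\beta$. Initially $\theta<-(\beta-1)\pi$, and in a strictly convex drawing $\theta>0$.

The determinant of $e_0$ and $e_\beta$ vanishes exactly when $\theta$ is a multiple of $\pi$. It is affine in time during a step, so $\theta$ cannot take two different multiples of $\pi$ in one step. But $\theta$ must take the $\beta$ values $-(\beta-1)\pi,\dots,-\pi,0$. Hence at least $\beta$ steps are needed.

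Initially both $\alpha_0$ and $\alpha_\beta+\beta\pi$ lie in $(0,\pi/2)$. A horizontal first step keeps both in $(0,\pi)$, and a vertical one keeps both in $(-\pi/2,\pi/2)$. In either case $\theta<-(\beta-1)\pi$ still holds afterwards, so $\beta$ further steps are needed. ∎

## 6 Conclusions

The worst-case number of horizontal and vertical steps in a convexity-increasing morph to a strictly convex drawing is $(1/2+o(1))n$. Reflex external angles can be preserved too, with fewer than $n$ steps and polynomially many bits. Three questions remain.

1. Can the term $O(\sqrt n)$ in Theorem 1 be replaced by a constant?
2. Do $(1/2+o(1))n$ steps suffice when reflex external angles must also be preserved? Our bounds for this version are $\lfloor n/2\rfloor$ and $n-1$.
3. What is the optimal constant for 3-connected graphs? Our lower bound uses a cycle.
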